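\documentclass[twoside,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[table]{xcolor}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\shade}{\cellcolor{black!12}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
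\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Symmetric Lefschetz decompositions on powers of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve a problem of Mironov by constructing minimal $\fS_k$-invariant Lefschetz decompositions on $(\PP^n)^k$ for all $n$ and $k$. The construction extends to powers of arbitrary Fano varieties of index at least two, and the residual category always splits into explicit, completely orthogonal summands.
\end{abstract}

\section*{Introduction}

By Beilinson's theorem \cite{Be} the bounded derived category of $\PP^n$ has the semiorthogonal decomposition
$$D(\PP^n)=\langle \sO,\sO(1),\ldots,\sO(n)\rangle .$$
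This is the simplest example of a {\it Lefschetz decomposition}
$$D(X)=\langle \sB_0,\sB_1(1),\ldots,\sB_{h-1}(h-1)\rangle,\qquad \sB_0\supset\sB_1\supset\ldots\supset\sB_{h-1},$$
the structure on which homological projective duality is based \cite{Ku1}. The number $h$ is its length, and it is {\it rectangular} if all $\sB_j$ coincide. In general the twists $\sB_{h-1}(j)$ with $0\le j<h$ generate the {\it rectangular part}, whose right orthogonal is the {\it residual category} \cite{KS1}.

On $X=(\PP^n)^k$ with $\sO(1)=\sO(1,\ldots,1)$ one gets a rectangular decomposition of length $h=n+1$ by singling out one factor, but this breaks the action of the symmetric group $\fS_k$. Mironov \cite[Problem 1.2]{Mi} asked for a rectangular decomposition compatible with $\fS_k$, and for a minimal one if there is none. We answer this for all $n$ and $k$. The {\it period} $p(w)$ of a word $w\in(\ZZ/h)^k$ is the least $p>0$ such that $w+(p,\ldots,p)$ is a permutation of $w$. It divides $h$, and we call $w$ {\it periodic} if $p(w)<h$. We work over $\CC$ and write $\rank\sB$ for the rank of $K_0(\sB)$.

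\begin{theorem}\label{main}
Let $n,k\ge1$ and $h=n+1$. The category $D((\PP^n)^k)$ has an $\fS_k$-invariant Lefschetz decomposition $\langle \sB_0,\ldots,\sB_{h-1}(h-1)\rangle$, given by an exceptional collection of line bundles, with
$$\rank \sB_j=\sum_{w\,:\,p(w)>j}\frac1{p(w)}.$$
Moreover:
\begin{enumerate}
\item Its residual category is generated by completely orthogonal exceptional objects, one for each periodic word.
\item It is minimal: every $\fS_k$-invariant Lefschetz decomposition $\langle\sB'_0,\sB'_1(1),\ldots\rangle$ satisfies
$$\rank\sB'_0+\ldots+\rank\sB'_j\ \ge\ \rank\sB_0+\ldots+\rank\sB_j\quad\hbox{ for } 0\le j<h.$$
\item An $\fS_k$-invariant rectangular Lefschetz decomposition of length $h$ exists if and only if $\gcd(h,k)=1$. In this case the exceptional collection of \cite[Theorem 3.2]{Mi} is full as well.
\end{enumerate}
\end{theorem}

In short: {\it the periodic words are the only obstruction to a symmetric rectangular decomposition, and each of them splits off from the residual category as a direct summand.}

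\begin{example}
On $\PP^3\times\PP^3$ the collection consists of the following $\sO(a_1,a_2)$ with $-1\le a_1,a_2\le4$. An entry $j$ marks a line bundle in $\sB_j(j)$, and the periodic words are shaded.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & & & &3& \\ \hline
 & & &2&3&3\\ \hline
 &\shade 1&1&2&2& \\ \hline
\shade 0&0&1&1& & \\ \hline
 &0&0&\shade 1& & \\ \hline
 & &\shade 0& & & \\ \hline
\end{tabular}
\end{center}
On $(\PP^3)^4$ there are $24$ words of period $1$ and $12$ words of period $2$, so the ranks are $85,61,55,55$. On $(\PP^5)^5$ we get six blocks of rank $6^4$.
\end{example}

The case $k=2$ is essentially due to Rennemo \cite{Re}. Mironov settled the cases $n=1$, $k=3$ with $3\nmid h$, and $(n,k)=(2,3)$. His collection resembles Fonarev's collections on Grassmannians \cite{Fo}, and he expected it to be full whenever $\gcd(h,k)=1$. Kuznetsov and Smirnov describe the residual category for $k=2$ and for $n=1$ in \cite{KS2}. Their Conjecture 1.3 predicts an invariant rectangular collection with one residual object for each $k$-tuple of $h$-th roots of unity with sum zero. If $h$ is a prime power, these tuples are the periodic words. For other $h$ our residual category can be smaller: on $(\PP^5)^5$ it vanishes, although there are $360$ such tuples. Invariant collections on products of toric Fano varieties of dimension at most two are studied in \cite{FS}.

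The construction is not special to $\PP^n$. Let $Y$ be a smooth projective variety with a line bundle $\sO(1)$ and a semiorthogonal decomposition
\begin{equation}\label{setup}
D(Y)=\langle\sR,\sA,\sA(1),\ldots,\sA(h-1)\rangle\quad\hbox{ with } h\ge2\hbox{ and }\sA\otimes\omega_Y=\sA(-h).
\end{equation}
The last condition is the Serre compatibility of \cite{KP}. Every Fano variety of index $h\ge2$ is an example, with $\sA=\langle\sO\rangle$. We now use words in the alphabet $\ZZ/h\cup\{*\}$, put $*+1=*$, and define the period as before.

\begin{theorem}\label{general}
For $Y$ as in \eqref{setup}, the category $D(Y^k)$ has an $\fS_k$-invariant Lefschetz decomposition of length $h$ whose residual category is a completely orthogonal sum
$$\sK=\bigoplus_{w\hbox{ \scriptsize periodic}}\sK_w,\qquad \sK_w\cong\sR^{\boxtimes s}\boxtimes\sA^{\boxtimes(k-s)},$$
where $s$ is the number of letters $*$ in $w$. A permutation $\sigma$ maps $\sK_w$ to $\sK_{\sigma w}$. The twist by $\sO(1)$ followed by the projection to $\sK$ maps $\sK_w$ to $\sK_{w+1}$.
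\end{theorem}

For a cubic fourfold with Kuznetsov component $\sR$, for instance, we get $\sK\cong\sR\boxtimes\sR$ on $Y^2$. On $Y^3$ we get the sum of $\sR^{\boxtimes3}$ and six exceptional objects.

Mironov poses his problem in the equivariant category $D_{\fS_k}((\PP^n)^k)$. Invariant decompositions descend to it, but there the first block can sometimes be shortened further.

\begin{theorem}\label{equivariant}
The category $D_{\fS_k}((\PP^n)^k)$ has a full Lefschetz exceptional collection of vector bundles of length $n+1$ which is minimal in the following sense: no proper subcollection of its first block is the first block of a full Lefschetz collection of length at most $n+1$. It is rectangular if $\gcd(n+1,k)=1$, and also if $(n,k)=(1,4)$.
\end{theorem}

This is minimality for the partial order used in \cite{Mi}. We do not claim the stronger bound of Theorem \ref{main}(2) for arbitrary decompositions of the equivariant category.

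\section{Preliminaries and Notation}

All subcategories are thick, and $\langle\ldots\rangle$ denotes the thick subcategory generated. We write $\Hom(\sB,\sB')=0$ if all morphisms from objects of $\sB$ to objects of $\sB'$ vanish. In a semiorthogonal decomposition there are no morphisms from right to left. A full exceptional collection is a {\it Lefschetz collection} if it gives a Lefschetz decomposition in which each $\sB_j$ is generated by a subcollection of the first block.

For subcategories $\sB\subset D(Y)$ and $\sB'\subset D(Y')$, the subcategory $\sB\boxtimes\sB'\subset D(Y\times Y')$ is generated by the external products. It is admissible if $\sB$ and $\sB'$ are, and $D(Y)\boxtimes D(Y')=D(Y\times Y')$, see \cite{Ku2}.

Fix a decomposition \eqref{setup}. By twisting and by Serre duality we have for every $\ell\in\ZZ$
\begin{equation}\label{rotate}
\begin{aligned}
D(Y)&=\langle\sR(\ell),\sA(\ell),\ldots,\sA(\ell+h-1)\rangle\\
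&=\langle\sA(\ell),\sR(\ell+1),\sA(\ell+1),\ldots,\sA(\ell+h-1)\rangle\\
&=\langle\sA(\ell-h),\ldots,\sA(\ell-1),\sR(\ell)\rangle .
\end{aligned}
\end{equation}
The first two lines give
\begin{equation}\label{swap}
\langle\sR(\ell),\sA(\ell)\rangle=\langle\sA(\ell),\sR(\ell+1)\rangle .
\end{equation}
For a real number $x$ we put
$$\sC(x)=\begin{cases}\sA(x)&\hbox{if }x\in\ZZ,\\ \sR(\lceil x\rceil)&\hbox{if }x\notin\ZZ,\end{cases}
\qquad
\res x=\begin{cases}x\bmod h&\hbox{if }x\in\ZZ,\\ *&\hbox{if }x\notin\ZZ.\end{cases}$$
By the first and third line of \eqref{rotate}, $\Hom(\sC(x),\sC(y))=0$ if $0<x-y<h$ and at least one of $x,y$ is an integer.

For $a\in\RR^k$ let $\sC(a)=\sC(a_1)\boxtimes\ldots\boxtimes\sC(a_k)$, let $\res a$ be the word $(\res a_1,\ldots,\res a_k)$, and let $|a|=\sum_ia_i$. We abbreviate $a+(j,\ldots,j)$ to $a+j$, and $\one_I$ is the indicator vector of $I\subset\{1,\ldots,k\}$. We write $a\le b$ if $a_i\le b_i$ for all $i$, and
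$$a\rhd b\quad\hbox{ if there is an $i$ with $0<a_i-b_i<h$ and $a_i\in\ZZ$ or $b_i\in\ZZ$.}$$
By the K\"unneth formula, $a\rhd b$ implies $\Hom(\sC(a),\sC(b))=0$.

A {\it window} is a set $S\subset\RR^k$ such that $\res$ maps $S$ bijectively to the set of all words, and
$$a\rhd b\quad\hbox{ or }\quad a\le b\qquad\hbox{ for all }a,b\in S.$$
If $\sR=0$, we may omit the letter $*$ and work with integer vectors only. We always do this for $Y=\PP^n$ and $\sA=\langle\sO\rangle$, where $\sC(a)=\langle\sO(a)\rangle$.

The next lemma is proved by filling up lines in one coordinate direction, a standard method for collections of line bundles, compare \cite[Corollary 2.2]{Mi} and \cite{AW}. We apply it to whole subcategories of $D(Y^{k-1})$, obtained by slicing according to the last residue. For a factor $\PP^1$ such slices also appear in \cite{LZ}, where fullness passes from the product to the slices.

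\begin{lemma}\label{window}
If $S$ is a window, then the categories $\sC(a)$ with $a\in S$ form a semiorthogonal decomposition of $D(Y^k)$, in any order in which $|a|$ is nondecreasing.
\end{lemma}

\begin{proof}
If $a\neq b$ and $|a|\ge|b|$, then $a\not\le b$ and hence $a\rhd b$. This is the semiorthogonality. Let $\sT$ be the subcategory generated by the $\sC(a)$. We show $\sT=D(Y^k)$ by induction on $k$, the case $k=0$ being trivial.

For $x\in\RR$ put
$$\sS_x=\langle\,\sC(a')\mid (a',x)\in S\,\rangle\subset D(Y^{k-1}),$$
so that $\sS_x\boxtimes\sC(x)\subset\sT$. We have
\begin{equation}\label{slices}
\Hom(\sS_x,\sS_y)=0\quad\hbox{ if } x-y\ge h,\hbox{ or if } x>y\hbox{ and }x,y\notin\ZZ .
\end{equation}
Indeed, in these cases any two elements $(a',x),(b',y)$ of $S$ satisfy $(a',x)\rhd(b',y)$. The last coordinate cannot be responsible for this, so $a'\rhd b'$.

Two numbers with the same residue are never responsible for a relation $\rhd$ either. Hence for each letter $r$ the vectors $a'$ with $(a',x)\in S$ and $\res x=r$ form a window in $\RR^{k-1}$. By induction and \eqref{slices}, the $\sS_x$ with $\res x=r$, ordered by $x$, form a semiorthogonal decomposition of $D(Y^{k-1})$. Thus for $\ell\in\ZZ$
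\begin{align*}
\sU_\ell&:=\langle\sS_\ell,\sS_{\ell+h},\sS_{\ell+2h},\ldots\rangle={}^\perp\langle\ldots,\sS_{\ell-2h},\sS_{\ell-h}\rangle,\\
\sV_\ell&:=\langle\sS_x\mid x>\ell,\ x\notin\ZZ\rangle={}^\perp\langle\sS_y\mid y<\ell,\ y\notin\ZZ\rangle .
\end{align*}
By \eqref{slices}, $\sU_\ell$ contains all $\sS_x$ with $x\ge\ell$, and $\sV_\ell$ contains all $\sS_x$ with $x\ge\ell+h$. Therefore
\begin{equation}\label{nested}
\sU_{\ell+1}\subset\sU_\ell\quad\hbox{ and }\quad\sU_{\ell+h}\subset\sV_\ell\subset\sU_\ell .
\end{equation}

We claim that
$$\sV_\ell\boxtimes\sR(\ell+1)\subset\sT\quad\hbox{ and }\quad\sU_\ell\boxtimes\sA(\ell)\subset\sT\quad\hbox{ for all }\ell .$$
(If $\sR=0$ and the letter $*$ is omitted, everything concerning $\sV_\ell$ is to be dropped.) For $\ell\gg0$ both categories are zero, and we use descending induction.

By induction and \eqref{nested}, $\sT$ contains $\sV_{\ell+1}\boxtimes\sR(\ell+2)$ and $\sV_{\ell+1}\boxtimes\sA(\ell+1)$. So it contains $\sV_{\ell+1}\boxtimes\sR(\ell+1)$ by \eqref{swap}. The remaining generators of $\sV_\ell$ are the $\sS_x$ with $\ell<x<\ell+1$, and for these $\sC(x)=\sR(\ell+1)$. This proves the first inclusion.

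By \eqref{nested}, $\sT$ now contains the external product of $\sU_{\ell+h}$ with each of
$$\sR(\ell+1),\ \sA(\ell+1),\ \ldots,\ \sA(\ell+h).$$
These categories generate $D(Y)$, so $\sU_{\ell+h}\boxtimes\sA(\ell)\subset\sT$. Since $\sU_\ell=\langle\sS_\ell,\sU_{\ell+h}\rangle$, the second inclusion follows.

For $\ell\ll0$ we have $\sU_\ell=\sV_\ell=D(Y^{k-1})$. The claim and \eqref{rotate} give $\sT=D(Y^k)$.
\end{proof}

\section{Proof of the main results}

We choose our windows inside a prism over a permutohedron. The idea of cutting out exceptional collections by a polytope in the real Picard group goes back to Borisov and Hua \cite{BH}.

Fix $0<\varepsilon<1/k!$. The {\it support} of $a\in\RR^k$ is $\supp a=\{i\mid a_i\in\ZZ\}$. If it is nonempty, $\mu(a)$ denotes the average of the integer entries. Put
$$f(x,y)=\frac{xy}{x+y}\quad\hbox{ and }\quad f(0,0)=0 .$$
A vector $a$ with $m\ge1$ integer entries is {\it balanced} if all other entries are equal to $\mu(a)+\varepsilon$, and
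\begin{equation}\label{balanced}
\sum_{i\in I}(a_i-\mu(a))\le\frac h2\,f(|I|,m-|I|)\quad\hbox{ for all }I\subset\supp a .
\end{equation}
The vectors $a=(j+\varepsilon,\ldots,j+\varepsilon)$ with $j\in\ZZ$ are also called balanced, with $\mu(a)=j$. The set of balanced vectors is stable under $\fS_k$ and under $a\mapsto a\pm1$. Since $\mu(a)\in\frac1{k!}\ZZ$, the inequality $\mu(a)<\mu(b)$ implies $|a|<|b|$.

\begin{proposition}\label{exchange}
Balanced vectors have the following properties.
\begin{enumerate}
\item Every word is the residue of a balanced vector.
\item Two entries of a balanced vector which have the same residue are equal.
\item Let $a,b$ be balanced with $\mu(a)-\mu(b)<h$, and suppose that neither $a\rhd b$ nor $a\le b$ holds. Then $\res a=\res b$. If $a,b\in\ZZ^k$, then $a-b=h\one_I$ for some $I$.
\end{enumerate}
In particular, choosing for every word one balanced representative with $0\le\mu<h$ always gives a window.
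\end{proposition}

\begin{proof}
(1) The word $(*,\ldots,*)$ is clear. Otherwise lift the $m$ letters different from $*$ to integers $a_i$ for which $\sum(a_i-\mu)^2$ is minimal, where $\mu$ is their average. Subtracting $h$ from the entries in $I$ changes this quantity by
$$h^2f(|I|,m-|I|)-2h\sum_{i\in I}(a_i-\mu).$$
So \eqref{balanced} holds. Put $\mu+\varepsilon$, which is not an integer, in the remaining places.

(2) Applying \eqref{balanced} to $\{i\}$ and to its complement in $\supp a$ gives $|a_i-\mu(a)|<h/2$ for $i\in\supp a$. So two integer entries differ by less than $h$. The other entries are equal by definition.

(3) We may assume that $K=\supp a\cup\supp b$ is nonempty. Since $a\rhd b$ fails, $K$ is the disjoint union of
$$I=\{i\in K\mid a_i-b_i\ge h\}\quad\hbox{ and }\quad J=\{i\in K\mid a_i-b_i\le0\}.$$
Let $\tilde a,\tilde b\in\frac1{k!}\ZZ^k$ be obtained by subtracting $\varepsilon$ from the noninteger entries, and put $\delta=\tilde a-\tilde b$. By the choice of $\varepsilon$ we still have $\delta_i\ge h$ on $I$ and $\delta_i\le0$ on $J$. The average of $\delta$ over $K$ is $\Delta=\mu(a)-\mu(b)<h$, so $J\ne\emptyset$. If $I$ were empty, then $\Delta\le0$. Since $a_i-b_i=\Delta$ for $i\notin K$, we would get $a\le b$. So $I\neq\emptyset$ as well. Now
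$$\sum_{i\in I}(\delta_i-\Delta)=\frac1{|K|}\sum_{i\in I,\,j\in J}(\delta_i-\delta_j)\ \ge\ h\,f(|I|,|J|).$$
On the other hand, by \eqref{balanced},
\begin{align*}
\sum_{i\in I}(\delta_i-\Delta)&=\sum_{i\in I}(\tilde a_i-\mu(a))+\sum_{j\in J}(\tilde b_j-\mu(b))\\
&\le\frac h2f(|I\cap\supp a|,|J\cap\supp a|)+\frac h2f(|I\cap\supp b|,|J\cap\supp b|).
\end{align*}
For $0\le x\le|I|$ and $0\le y\le|J|$ we have $f(x,y)\le f(|I|,|J|)$, with equality only if $(x,y)=(|I|,|J|)$. So equality holds everywhere. This means that $\supp a=\supp b=K$, and that $\delta_i=h$ on $I$ and $\delta_i=0$ on $J$.
\end{proof}

The group $\fS_k\times\ZZ$ acts on the words, and the period is constant on its orbits. From each orbit choose a word with a balanced representative $a$ such that $0\le\mu(a)<1$. Let $B$ be the set of all permutations of the chosen vectors, and put
$$B_j=\{a\in B\mid p(\res a)>j\},\qquad\sB_j=\langle\,\sC(a)\mid a\in B_j\,\rangle\qquad\hbox{ for }0\le j<h.$$

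\begin{proposition}\label{lefschetz}
$D(Y^k)=\langle\sB_0,\sB_1(1),\ldots,\sB_{h-1}(h-1)\rangle$ is an $\fS_k$-invariant Lefschetz decomposition, and $B_j$ has $\sum_{p(w)>j}1/p(w)$ elements.
\end{proposition}

\begin{proof}
The $(\fS_k\times\ZZ)$-orbit of a word $w$ is the disjoint union of the $\fS_k$-orbits of $w+j$ for $0\le j<p(w)$. By Proposition \ref{exchange}(2), $\res$ is injective on the $\fS_k$-orbit of a balanced vector. This gives the size of $B_j$, and shows that
$$S=\bigcup_{j=0}^{h-1}\,(B_j+j)$$
contains exactly one representative of each word. On $B_j+j$ we have $j\le\mu<j+1$. So $S$ is a window, and the order by $|a|$ refines the order by $j$. Since $\sC(a+j)=\sC(a)(j)$, Lemma \ref{window} gives the decomposition.
\end{proof}

Let $S^0\subset S$ consist of the vectors whose residue is not periodic. The $\sC(a)$ with $a\in S^0$ generate the rectangular part $\sN$. Let $\sK=\sN^\perp$ be the residual category, and let $\pi\colon D(Y^k)\to\sK$ be the left adjoint of the inclusion. For a periodic word $w$ put
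$$T_w=\{a+j\mid a\in B,\ 0\le j<h,\ \res(a+j)=w\}.$$
The $j$ which occur form one class modulo $p=p(w)$, and each occurs once. So $T_w$ has $h/p\ge2$ elements $b$, and the numbers $|b|$ form an arithmetic progression with difference $kp$. The first element has $\mu<p\le h/2$, and the last has $\mu\ge h-p\ge h/2$.

\begin{proposition}\label{residual}
For $b\in T_w$ the functor $\pi$ is fully faithful on $\sC(b)$, and $\sK_w=\pi\sC(b)$ does not depend on $b$. The category $\sK$ is the completely orthogonal sum of the $\sK_w$. Moreover $\sigma\sK_w=\sK_{\sigma w}$ for $\sigma\in\fS_k$, and $\pi(\sK_w(1))=\sK_{w+1}$.
\end{proposition}

\begin{proof}
Choose any $b_w\in T_w$ for each periodic $w$. Together with $S^0$ these vectors form a window. In the decomposition of Lemma \ref{window}, mutate each $\sC(b_w)$ to the left through the preceding $\sC(a)$ with $a\in S^0$. The result lies in $\sK$, and the mutation changes objects only by cones in $\sN$. Hence it coincides with $\pi$ on $\sC(b_w)$. So $\pi$ is fully faithful there, and we get a semiorthogonal decomposition
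\begin{equation}\label{sodK}
\sK=\langle\,\pi\sC(b_w)\mid w\hbox{ periodic}\,\rangle ,
\end{equation}
in any order in which $|b_w|$ is nondecreasing.

Let $b,b^+$ be consecutive elements of $T_w$, so that $|b^+|=|b|+kp(w)\le|b|+kh/2$. Let $v\ne w$ be periodic, and let $c^-,c^+$ be the first and the last element of $T_v$. Then
$$|c^+|-|c^-|=k(h-p(v))\ge kh/2 ,$$
so $|c^-|\le|b|$ or $|c^+|>|b^+|$. In the first case we take $b_v=c^-$ and place it to the left of $w$. Otherwise we take $b_v=c^+$ and place it to the right. This order is allowed in \eqref{sodK} both for $b_w=b$ and for $b_w=b^+$. The two decompositions have the same components on either side of the position $w$. A component of a semiorthogonal decomposition is determined by the others, so $\pi\sC(b)=\pi\sC(b^+)$.

For $v\neq w$, the first element of $T_v$ precedes the last element of $T_w$. Choosing these two in \eqref{sodK} gives $\Hom(\sK_w,\sK_v)=0$. Interchanging $v$ and $w$ gives the complete orthogonality.

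The formula for $\sigma$ holds because $\sN$ is invariant and $\sigma T_w=T_{\sigma w}$. Finally let $b$ be the first element of $T_w$, and let $F\in\sC(b)$. The cone of $F\to\pi F$ is built from categories $\sC(a)$ with $a\in S^0$ and $\mu(a)\le\mu(b)<h-1$. For these $a+1\in S^0$. Hence $\pi((\pi F)(1))\cong\pi(F(1))$. Since $b+1\in T_{w+1}$, the last formula follows.
\end{proof}

From now on $X=(\PP^n)^k$ and $h=n+1$. For the minimality we specialize equivariant $K$-theory at a root of unity. This is Polishchuk's method for exceptional objects \cite{Po}, which we apply to arbitrary admissible subcategories. We use two general facts: semiorthogonal decompositions are preserved by a connected group of automorphisms \cite{KO}, and a semiorthogonal decomposition preserved by a finite group induces one of the equivariant derived category \cite{El2}.

\begin{proposition}\label{words}
One can attach to every admissible subcategory $\sB\subset D(X)$ a set $W(\sB)\subset(\ZZ/h)^k$ of $\rank\sB$ words with the following properties.
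\begin{enumerate}
\item The components of a semiorthogonal decomposition give a partition of $(\ZZ/h)^k$.
\item If $\sB\subset\sB'$, then $W(\sB)\subset W(\sB')$.
\item $W(\sB(1))=W(\sB)+1$, and $W(\sigma\sB)=\sigma W(\sB)$ for $\sigma\in\fS_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $h$-th root of unity, and let $g$ act on $V=H^0(\PP^n,\sO(1))$ with eigenvalues $1,\zeta,\ldots,\zeta^{h-1}$. The cyclic group $\Gamma=\langle g\rangle$ acts diagonally on $X$. The equivariant Grothendieck group $\Lambda=K_0^\Gamma(X)$ is free over the representation ring $R=\ZZ[x]/(x^h-1)$, with basis the $\sO(a)$ for $a\in\{0,\ldots,n\}^k$. Let $\Lambda_\zeta=\Lambda\otimes_R\ZZ[\zeta]$, where characters are evaluated at $g$. It carries the sesquilinear form
$$\chi_g(E,F)=\sum_i(-1)^i\tr\bigl(g\mid\Ext^i(E,F)\bigr).$$
Since $\det(1-zg)=1-z^h$, the Koszul complexes show that the class of $\sO(a)$ in $\Lambda_\zeta$ depends only on $w=\res a$. Call it $e_w$. The same identity gives $\tr(g\mid\Sym^jV)=0$ for $0<j<h$. As $\sO(-j)$ has no cohomology for these $j$, the $e_w$ are an orthonormal basis. In particular $\chi_g$ is Hermitian.

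Let $\Lambda(\sB)\subset\Lambda$ be spanned by the equivariant objects whose underlying object lies in $\sB$. Consider a semiorthogonal decomposition $\langle\sB^1,\ldots,\sB^r\rangle$. The group $\Gamma$ lies in a torus, so the two facts above give a decomposition of $R$-modules $\Lambda=\bigoplus_i\Lambda(\sB^i)$. The induced decomposition $\Lambda_\zeta=\bigoplus_i\Lambda_\zeta(\sB^i)$ is semiorthogonal for $\chi_g$. It is orthogonal because $\chi_g$ is Hermitian.

For $u=\sum u_we_w\in\Lambda_\zeta$ let $N(u)$ be the average of $\chi_g(u,u)=\sum\bar u_wu_w$ over all complex embeddings of $\ZZ[\zeta]$. If $u\ne0$, then $N(u)\ge1$. This follows from the inequality of the arithmetic and geometric means, since the norm of a nonzero $u_w$ is a nonzero integer. Now $N$ is additive on orthogonal sums and $N(e_w)=1$. So each $e_w$ lies in a single $\Lambda_\zeta(\sB^i)$. Thus $\Lambda_\zeta(\sB)$ has a basis indexed by
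$$W(\sB):=\{w\mid e_w\in\Lambda_\zeta(\sB)\}.$$
This proves (1), and (2) is clear. Property (3) holds because $\sO(1)$ is $\Gamma$-equivariant and $\fS_k$ commutes with $\Gamma$.

The module $\Lambda(\sB)$ is projective and $\operatorname{Spec}R$ is connected, so it has constant rank $|W(\sB)|$. Setting $x=1$ turns $\Lambda$ into $K_0(X)=\bigoplus_i K_0(\sB^i)$, and turns $\Lambda(\sB^i)$ into a subgroup of $K_0(\sB^i)$. These subgroups span $K_0(X)$, so they are equal to the $K_0(\sB^i)$. Hence $|W(\sB)|=\rank\sB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Combine Propositions \ref{lefschetz} and \ref{residual}. For $b\in T_w$ the category $\sC(b)$ is $\sR^{\boxtimes s}\boxtimes\sA^{\boxtimes(k-s)}$, up to a twist and a permutation of the factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The decomposition, its ranks and (1) are the case $Y=\PP^n$ of Propositions \ref{lefschetz} and \ref{residual}.

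(2) By Proposition \ref{words} the sets $W_i=W(\sB'_i)$ are $\fS_k$-invariant and decreasing, and the sets $W_i+i$ partition $(\ZZ/h)^k$. Let $\Omega$ be an $(\fS_k\times\ZZ)$-orbit of words of period $p$. It consists of $p$ orbits of $\fS_k$, each of size $|\Omega|/p$. For each $\fS_k$-orbit $o\subset\Omega$ let $l_o$ be the number of $i$ with $o\subset W_i$. The partition property gives $\sum_ol_o=p$. Hence
$$\sum_{i=0}^j|W_i\cap\Omega|=\frac{|\Omega|}p\sum_o\min(l_o,j+1)\ \ge\ \frac{|\Omega|}p\min(p,j+1).$$
Summing over $\Omega$ gives $\sum_{i\le j}\rank\sB'_i$ on the left and $\sum_{i\le j}\rank\sB_i$ on the right.

(3) The multiplicities of the letters in a word $w$ are invariant under translation by $p(w)$. So $h/p(w)$ divides $k$. If $\gcd(h,k)=1$, there are no periodic words and our decomposition is rectangular. If $d=\gcd(h,k)>1$, a word in which each multiple of $h/d$ occurs $k/d$ times is periodic. Then (2) gives
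$$\rank\sB'_0\ge\sum_w\frac1{p(w)}>h^{k-1}$$
for every invariant Lefschetz decomposition, which excludes a rectangular one of length $h$.

Now let $\gcd(h,k)=1$. Mironov's collection consists of the $\sO(a+j)$ with $0\le j<h$, where $a$ is a permutation of an integer vector $c$ with
$$c_1\ge\ldots\ge c_k=0\quad\hbox{ and }\quad c_i\le h(k-i)/k .$$
We show that these $a+j$ form a window. The first step is a variant of Mironov's proof of semiorthogonality. Suppose that neither $a+j\rhd a'+j'$ nor $a+j\le a'+j'$ holds. Put $\Delta=j-j'$ and $I=\{i\mid a_i-a'_i+\Delta\ge h\}$, and let $m=|I|$. Then $m>0$, and $m<k$ because some $a_i$ is zero. We have $a_i\ge h-\Delta$ for the $m$ indices in $I$, and $a'_i\ge\Delta$ for the $k-m$ others. So
$$h-\Delta\le h(k-m)/k\quad\hbox{ and }\quad\Delta\le hm/k .$$
Thus $hm/k=\Delta$ is an integer, a contradiction.

It follows that two of the vectors with the same residue satisfy $\le$ in both directions, so they are equal. Finally, given a word $w$, list all lifts of its letters, with multiplicity, as a nondecreasing sequence $(x_i)_{i\in\ZZ}$ with $x_{i+k}=x_i+h$. Renumber it such that $x_i-hi/k$ is maximal at $i=0$ and $0\le x_0<h$. Then $x_i-x_0\le hi/k$. So a suitable permutation of $(x_0,\ldots,x_{k-1})$ is one of our vectors and has residue $w$. The collection is full by Lemma \ref{window}.
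\end{proof}

\begin{proof}[Proof of Theorem \ref{equivariant}]
The stabilizer $G_b\subset\fS_k$ of a balanced vector $b\in\ZZ^k$ is a product of symmetric groups, one for each value $x$ of its entries. So an irreducible representation $\rho$ of $G_b$ is given by partitions $\lambda_x$. Let $E(b,\rho)$ be the equivariant bundle induced from $\sO(b)\otimes\rho$. Then $E(b,\rho)(1)=E(b+1,\rho)$.

Let $M$ be the set of sequences of partitions $(\lambda_x)_{x\in\ZZ}$ with $\sum_{x=0}^{h-1}|\lambda_x|=k$, such that $\lambda_{x+h}$ is $\lambda_x$ if $n$ is even, and the transpose of $\lambda_x$ if $n$ is odd. By Proposition \ref{exchange}(2) the partitions of $\rho$ extend to a unique element of $M$, the {\it label} of $E(b,\rho)$. Twisting by $\sO(1)$ shifts the label. Elagin's theorem \cite{El1}, in the form \cite[Theorem 2.4]{Mi}, says that the $E(b,\rho)$ obtained from an invariant full exceptional collection of line bundles form a full exceptional collection. Applied to $S$, it gives $\rank D_{\fS_k}(X)=|M|$.

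Let $b,b'$ be balanced with $0\le\mu(b)-\mu(b')<h$. We claim that
\begin{equation}\label{labels}
\Ext^\bullet_{\fS_k}(E(b,\rho),E(b',\rho'))\ne0\quad\Longleftrightarrow\quad\hbox{the labels are equal.}
\end{equation}
By adjunction the left side is $\Ext^\bullet(\sO(b)\otimes\rho,E(b',\rho'))^{G_b}$. By Proposition \ref{exchange}, a permutation of $b'$ contributes to it only if it has the same residue as $b$, and there is at most one such permutation. If there is none, both sides of \eqref{labels} are false. Otherwise we may assume $b-b'=h\one_I$, where $I$ may be empty. Then $G_b=G_{b'}$, and
$$\Ext^\bullet(\sO(b),\sO(b'))=\bigl(H^n(\PP^n,\sO(-h))[-n]\bigr)^{\otimes I}$$
is a line. On it $G_b$ acts by the $n$-th power of the sign of the induced permutation of $I$. Tensoring with the sign transposes a partition, so \eqref{labels} follows. The case $I=\emptyset$ shows that $E(b,\rho)$ is exceptional.

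Each orbit of the shift on $M$ has a length $P$ dividing $2h$, and it contains the label of some $E(a,\rho)$ with $a\in B$. If $P\le h$, we take the bundles $E(a,\rho)(j)$ for $0\le j<P$. If $P=2h$, we take $E(a,\rho)(j)$ and $E(a,\rho\otimes\sgn)(j)$ for $0\le j<h$. Every label then occurs exactly once. By \eqref{labels} these bundles, ordered by $|a+j|$, form an exceptional collection of Lefschetz type with $|M|$ members.

It contains all $E(b,\rho)$ with $b\in S^0$, because a word which is not periodic has only one representative $a+j$ with $a\in B$ and $0\le j<h$. The right orthogonal of these bundles consists of the equivariant objects which lie in $\sK$. By Proposition \ref{residual} it is the sum, over the $\fS_k$-orbits of periodic words, of the derived categories of representations of the stabilizers. So it is a finite sum of copies of $D(\operatorname{Spec}\CC)$. The remaining members of our collection mutate into an exceptional collection of maximal length in this sum. Such a collection generates it, so our collection is full.

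Suppose that a subcollection of the first block is the first block of a full Lefschetz collection of length at most $h$. If two of its members $E(a,\rho)(j)$ and $E(a',\rho')(j')$ have the same label, then $a'$ is a permutation of $a$. If $j\neq j'$, then \eqref{labels} contradicts the semiorthogonality, and if $j=j'$, the two bundles coincide. So the $|M|$ members have distinct labels, and every label occurs. This requires one bundle in the first block for each orbit, and two if $P=2h$. Hence the subcollection is the whole first block.

Our collection is rectangular if no label has $P<h$. Such a label gives a periodic word, so there is none if $\gcd(h,k)=1$. For $(n,k)=(1,4)$ it would consist of a partition of $2$ equal to its transpose, which does not exist.
\end{proof}

\end{document}
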